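\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nt}[thm]{Notation}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\newterm}{\textsf}

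\begin{document}
\title[Tilting Bundles in Picard Rank Three]{Tilting Bundles for Toric Varieties of Picard Rank Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth projective toric variety of Picard rank at most three has a tilting bundle, in every dimension and characteristic. By a theorem of Efimov, line bundles do not suffice for this. The bundle is built from an explicit exceptional collection of sheaves, using truncated Koszul complexes. For a class of Fano varieties containing all of Efimov's counterexamples to King's conjecture, its endomorphism algebra has global dimension equal to the dimension of the variety. As an application, we prove Van den Bergh's conjecture for the anticanonical cones over these varieties. This gives infinitely many isolated Gorenstein toric singularities which have a non-commutative crepant resolution but no toric one.
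\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{Ki}, King conjectured that a smooth projective toric variety $X$ has a full strong exceptional collection of line bundles. Such a collection identifies $D^b(X)$ with the derived category of a finite dimensional algebra, which can then be studied combinatorially. For instance, Favero and Layeghi \cite{FL} decide topologically when this algebra is Koszul. King's conjecture holds in Picard rank at most two \cite{CM}, but it is false in general \cite{HP06}. Efimov \cite{Ef} showed that it already fails for Fano varieties of Picard rank three, even if the collection is not required to be strong.

The question behind the conjecture survives these counterexamples: is $X$ still derived equivalent to a finite dimensional algebra, by means of a vector bundle? We prove that it is in Picard rank three, the first rank in which line bundles fail.

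\begin{thm}\label{thm: A}
Every smooth projective toric variety of Picard rank at most three has a tilting bundle.
\end{thm}

By Batyrev's classification \cite{Ba}, such a variety is either an iterated projective bundle, or its rays fall into five blocks of sizes $p_0,\dots,p_4$. We call the latter \newterm{Batyrev varieties} (see \S\ref{sec: Cox}). Many of them are neither projective bundles nor blow-ups, since all of their extremal contractions are small.

When $X$ is Fano, one wants more, namely that the tilting bundle remains tilting on the total space of the canonical bundle. Our bundle has this property under a numerical hypothesis. Let $D$ be the toric divisor of any ray in the block of size $p_0$.

\begin{thm}\label{thm: B}
Let $X$ be a Batyrev variety of dimension $d$ and let $q=\min(p_1,p_4)$. Suppose that $-K_X-(q-1)D$ is nef. Then $X$ has a tilting bundle $T$ with
$$\Ext^i(T,T\otimes\omega_X^{-m})=0\qquad\text{for all } i>0,\ m\geq 0,$$
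and $\End(T)$ has global dimension $d$. The hypothesis holds whenever $X$ is Fano and $q\leq 2$.
\end{thm}

This has consequences for singularities. Van den Bergh conjectured that every affine Gorenstein toric variety has a non-commutative crepant resolution, or NCCR \cite{VdB22}. An NCCR is called \newterm{toric} if it is the endomorphism ring of a sum of rank one modules. Efimov's varieties are natural test cases, because their cones turn out to have no toric NCCR. They all have $q=1$.

\begin{thm}\label{thm: C}
Let $X$ be a Fano variety satisfying the hypothesis of Theorem~\ref{thm: B}. Then $R=\bigoplus_{m\geq0}H^0(X,\omega_X^{-m})$ has an NCCR. For infinitely many such $X$, the ring $R$ has no toric NCCR.
\end{thm}

We do not settle the existence of tilting bundles in Picard rank four or more, or for toric stacks. Nor do we prove Orlov's conjecture, recorded in \cite{Ef}, that a full \emph{strong} exceptional collection always exists: we do not show that the summands of $T$ are exceptional. Theorem~\ref{thm: B} also leaves out some Fano varieties with $q\geq3$.

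In \S\ref{sec: positive} we show that an exceptional collection of sheaves gives a tilting bundle once it generates the large powers of an ample line bundle by extensions and non-negative shifts. In \S\ref{sec: Batyrev} we construct such a collection on each Batyrev variety and prove Theorem~\ref{thm: A}. In \S\ref{sec: applications} we twist it by the anticanonical bundle and prove Theorems~\ref{thm: B} and~\ref{thm: C}.

\subsection{Relation to Earlier Work}
Kawamata \cite{Ka} constructed full exceptional collections on all smooth projective toric varieties, and Hille and Perling \cite{HP14} constructed tilting bundles on all rational surfaces. King's conjecture is known for toric Fano varieties up to dimension four (see \cite{PN}) and for some families of Picard rank three \cite{LM,Ha}. It also holds if $D^b(X)$ is replaced by the larger Cox category \cite{BBB}. Van den Bergh's conjecture is known in dimension three \cite{Br}, for quasi-symmetric representations \cite{SV17}, and for class groups of rank at most one (see \cite{VdB04,MS}). \v{S}penko and Van den Bergh found a four dimensional example with an NCCR but no toric one \cite{SV17,SV20}.

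Several of our tools are borrowed. Lemma~\ref{lemma: projectives} is the universal extension construction of \cite{DR,HP14}, carried out in all positive degrees as in silting theory \cite{AI}. Recognizing a vector bundle by bounding both a complex and its dual is a familiar device, compare \cite{TU}. Generation by Koszul complexes of primitive collections goes back at least to \cite{VdB04,BH}. The shape of our collection is suggested by the decompositions attached to flips \cite{BO,Ka} and by windows \cite{BFK,HL}, although we use none of those theorems. What we add is the choice of the collection, in which the window moves from one layer to the next, and the proof that it generates positively.

\subsection{Notations and Conventions}
\begin{itemize}
\item $k$ is an algebraically closed field of any characteristic.
\item $X$ is a smooth projective variety of dimension $d$ over $k$.
\item $\Hom^i(A,B)=\Hom(A,B[i])$, and $A^\vee$ is the derived dual of $A$.
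\item $D^{\leq0}\subset D^b(X)$ consists of the complexes with no cohomology in positive degrees.
\item An \newterm{exceptional collection} $E_1,\dots,E_\ell$ has $\RHom(E_i,E_i)=k$ and $\RHom(E_j,E_i)=0$ for $j>i$.
\item A \newterm{tilting bundle} is a vector bundle $T$ with $\Ext^{>0}(T,T)=0$ whose direct summands generate $D^b(X)$.
\item A \newterm{primitive collection} is a minimal set of rays not contained in a cone of the fan. We identify rays with variables of the Cox ring. The variables of a primitive collection have no common zero on $X$.
\end{itemize}

\section{Positive Generation}\label{sec: positive}
Nothing in this section is toric. We reduce the construction of a tilting bundle to a generation statement, so that the forward Ext groups of an exceptional collection never have to be computed.

\subsection{Positive span preliminaries}
\begin{df}
The \newterm{positive span} $\langle\mathcal S\rangle_+$ of a set of objects $\mathcal S$ is the smallest strictly full subcategory of $D^b(X)$ which contains $0$ and $\mathcal S$ and is closed under extensions and the shift $[1]$.
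\end{df}

\begin{rmk}\label{rmk: resolutions}
A positive span $\cU$ is closed under finite direct sums and cones. Hence, if
$$0\to F_m\to\dots\to F_0\to F\to0$$
is an exact sequence of sheaves with every $F_i\in\cU$, then $F\in\cU$. We say that $F$ is \newterm{resolved} by the $F_i$.
\end{rmk}

\begin{lemma}\label{lemma: projectives}
Let $E_1,\dots,E_\ell$ be an exceptional collection with positive span $\cU$. There are objects $T_1,\dots,T_\ell\in\cU$ which generate the same triangulated subcategory as the $E_i$ and satisfy $\Hom^{>0}(T_i,F)=0$ for all $F\in\cU$.
\end{lemma}
\begin{proof}
Fix $i$ and put $A_i=E_i$. For $j=i+1,\dots,\ell$, define $A_j$ by the triangle
$$A_j\to A_{j-1}\to C_j\to A_j[1],\qquad C_j=\bigoplus_{m>0}\Hom^m(A_{j-1},E_j)^*\otimes E_j[m],$$
in which the second map is coevaluation. As $C_j[-1]\in\cU$, induction gives $A_j\in\cU$.

The map $\Hom^m(C_j,E_j)\to\Hom^m(A_{j-1},E_j)$ is bijective for $m>0$, so $\Hom^{>0}(A_j,E_j)=0$. For $h<j$ we have $\RHom(C_j,E_h)=0$, so $\RHom(A_j,E_h)=\RHom(A_{j-1},E_h)$. Therefore $T_i:=A_\ell$ satisfies $\Hom^{>0}(T_i,E_h)=0$ for every $h$. This vanishing is preserved by extensions and by $[1]$ in the second variable, so it holds on $\cU$.

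Finally, $T_i$ is an iterated extension of $E_i$ by shifts of the $E_j$ with $j>i$. By descending induction on $i$, the objects $T_i,\dots,T_\ell$ generate $E_i$.
\end{proof}

\subsection{A criterion for tilting bundles}
\begin{prop}\label{prop: criterion}
Let $E_1,\dots,E_\ell$ be an exceptional collection of sheaves with positive span $\cU$. Suppose there is an ample line bundle $H$ with $H^m\in\cU$ for all $m\gg0$. Then the collection is full and $T=\bigoplus_iT_i$ is a tilting bundle. Moreover, if $L$ is a line bundle with $\cU\otimes L\subseteq\cU$, then $\Ext^{>0}(T,T\otimes L^m)=0$ for all $m\geq0$.
\end{prop}
\begin{proof}
For any $F\in D^b(X)$ and $m\gg0$, Serre vanishing gives
$$\Hom^i(F,H^m)=H^0(X,\mathcal H^i(F^\vee)\otimes H^m),$$
and this space is nonzero unless $\mathcal H^i(F^\vee)=0$. In particular, an object $F$ with $\RHom(F,E_i)=0$ for all $i$ is zero. An exceptional collection generates an admissible subcategory, so the collection is full. Hence the $T_i$ generate $D^b(X)$.

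Since the $E_i$ are sheaves, $T\in\cU\subseteq D^{\leq0}$. Since $\Hom^{>0}(T,H^m)=0$ for $m\gg0$, the displayed formula gives $T^\vee\in D^{\leq0}$. At each closed point, the derived fiber of $T$ and its dual therefore both lie in non-positive degrees. So every derived fiber lies in degree zero, which means that $T$ is a vector bundle. The required Ext groups vanish by Lemma~\ref{lemma: projectives}, because $T$ and $T\otimes L^m$ belong to $\cU$.
\end{proof}

\begin{ex}
On $\mathbb P^d$, the Koszul complex resolves $\cO(m)$ by sums of $\cO(m-1),\dots,\cO(m-d-1)$. Hence the positive span of $\cO,\dots,\cO(d)$ contains $\cO(m)$ for all $m\geq0$, and Proposition~\ref{prop: criterion} returns Beilinson's tilting bundle.
\end{ex}

\section{Batyrev Varieties}\label{sec: Batyrev}
We now build a collection to which Proposition~\ref{prop: criterion} applies. It consists of line bundles on $X$ and line bundles on one toric subvariety.

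\subsection{Cox coordinates}\label{sec: Cox}
For a set of rays $A$, write $\sum A$ for the sum of their primitive generators.

\begin{thm}[{\cite[Theorems 5.7 and 6.6]{Ba}}]\label{thm: Batyrev}
Let $X$ be a smooth projective toric variety of Picard rank three whose primitive collections are not pairwise disjoint. Then its rays are partitioned into nonempty blocks $V,Y,Z,W,U$ such that the primitive collections are
$$V\cup Y,\quad Y\cup Z,\quad Z\cup W,\quad W\cup U,\quad U\cup V.$$
There are integers $\gamma_z\geq0$ $(z\in Z)$ and $\beta_w\geq0$ $(w\in W)$, with some $\gamma_z=0$, for which the primitive relations are
\begin{gather*}
\textstyle\sum Z+\sum W=0,\qquad \sum U+\sum V=\sum\gamma_zz+\sum\beta_ww,\qquad \sum W+\sum U=\sum Y,\\
\textstyle\sum Y+\sum Z=\sum U,\qquad \sum V+\sum Y=\sum\gamma_zz+\sum(\beta_w+1)w.
\end{gather*}
\end{thm}

We call such an $X$ a \newterm{Batyrev variety}, and write $p_0,\dots,p_4$ for the sizes of $V,Y,Z,W,U$. The first three relations form a basis of the lattice of relations, because they have a unimodular minor. They identify $\Pic X$ with $\mathbb Z^3$. We write its elements as $\chi=(n,a,c)$. The variables of the Cox ring $S$ have the following degrees.
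\begin{equation}\label{eq: degrees}
\begin{array}{c|ccccc}
 & v\in V & y\in Y & z\in Z & w\in W & u\in U\\ \hline
n & 0&0&1&1&0\\
a & 1&0&-\gamma_z&-\beta_w&1\\
c & 0&-1&0&1&1
\end{array}
\end{equation}
The class $D=(0,1,0)$ is base point free, since its sections $v$ and $yu$ have no common zero.

\begin{rmk}\label{rmk: symmetry}
Exchange $Y$ with $U$ and $Z$ with $W$, and use the coordinates $(n,a-c,n-c)$. This preserves the list of primitive collections and the class $D$. The degrees again have the form \eqref{eq: degrees}, with $(\gamma,\beta)$ replaced by $(\beta+1,\gamma)$. So $X$ has two \newterm{labelings} as in \eqref{eq: degrees}. In both, the integers $\gamma_z$ and $\beta_w$ are non-negative and at least one of them is zero.
\end{rmk}

\begin{lemma}\label{lemma: nef}
In either labeling, a nef class $(n,a,c)$ satisfies, for all $z\in Z$ and $w\in W$,
$$c\geq0,\qquad a-c+\gamma_zn\geq0,\qquad n-c\geq0,\qquad a+\beta_wn\geq0 .$$
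\end{lemma}
\begin{proof}
Each triple $\{u,v,z\}$ or $\{v,y,w\}$ meets every primitive collection. So there is a point of $X$ at which only these three variables are nonzero. A nef line bundle on $X$ is globally generated, so its class is a non-negative combination of their degrees. Now use
\begin{align*}
(n,a,c)&=n\deg z+c\deg u+(a-c+\gamma_zn)\deg v\\
&=n\deg w+(n-c)\deg y+(a+\beta_wn)\deg v.\qedhere
\end{align*}
\end{proof}

\begin{nt}\label{nt: constants}
Put
$$r=p_1,\qquad s=p_3+p_4,\qquad N=p_2+p_3,\qquad M=p_0+p_4,\qquad\delta=s-r.$$
For the rest of \S\ref{sec: Batyrev} we fix any labeling with $\delta\geq0$. One exists, since $p_1\leq p_4$ in one of the two labelings. We also put
$$e=\max(0,\delta-p_3),\qquad h(n)=\min(n,\delta).$$
Note that $0\leq e\leq\delta\leq e+p_3$. Let $P\subset X$ be the common zero locus of the variables in $Y$. It has codimension $r$, and we write $\cI$ for its ideal sheaf.
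\end{nt}

\subsection{Topological description of cohomology}
Let $\Sigma$ be the simplicial sphere underlying the fan, and let $\Sigma_I$ be the subcomplex induced on a set of rays $I$. For a Laurent monomial $\mu$ in the Cox variables, let $I(\mu)$ be the set of variables with negative exponent. We use the standard formula \cite[Proposition 4.1]{Ef}
$$H^i(X,\cO(\chi))=\bigoplus_{\deg\mu=\chi}\widetilde H^{i-1}(\Sigma_{I(\mu)};k).$$

\begin{lemma}\label{lemma: cohomology X}
Let $\chi=(n,a,c)$ with $-s<c<r$.
\begin{enumerate}
\item If $-N<n<0$, then $\RG(X,\cO(\chi))=0$.
\item If $n=0$ and $a>-M$, then $\RG(X,\cO(\chi))=S_\chi$, placed in degree zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $\mu$ contributes to the formula, and let $I=I(\mu)$. If some element of $I$ lay in no primitive collection inside $I$, then $\Sigma_I$ would be a cone. So $I$ is a union of primitive collections. By Alexander duality in $\Sigma$, so is its complement. Hence $I$ is empty, is everything, or is a union of two or three cyclically consecutive blocks.

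If $I\supseteq Z\cup W$, then $n\leq-N$. If $I$ is $V\cup Y$, $Y\cup Z$ or $V\cup Y\cup Z$, then $c\geq r$. If $I$ is $W\cup U$ or $W\cup U\cup V$, then $c\leq-s$. This leaves $\emptyset$, $U\cup V$ and $U\cup V\cup Y$. In these cases $n\geq0$, which proves (1). If $n=0$, then $\mu$ involves no variable of $Z\cup W$, and the last two cases give $a\leq-M$. This proves (2).
\end{proof}

\begin{lemma}\label{lemma: cohomology P}
We have $\RG(P,\cO_P)=k$. Moreover, $\RG(P,\cO_P(n,a,c))=0$ in each of the following cases:
\begin{enumerate}
\item $-s<c<0$;
\item $c\geq0$ and $c-p_2<n<0$;
\item $n=c=0$ and $-p_0<a<0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variety $P$ is the quotient of $(\mathbb A^V\setminus0)\times(\mathbb A^Z\setminus0)\times(\mathbb A^{W\cup U}\setminus0)$ by a free action of $\mathbb G_m^3$. By the K\"unneth formula, the cohomology has a basis of Laurent monomials of degree $(n,a,c)$ such that, within each of $V$, $Z$ and $W\cup U$, the exponents are all non-negative or all negative.

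The total exponent of $W\cup U$ is $c$, which proves (1). If $c\geq0$, the total exponent of $W$ lies in $[0,c]$, so that of $Z$ lies in $[n-c,n]$. This proves (2). If $n=c=0$, only variables of $V$ occur, with total exponent $a$. This proves (3) and the first claim.
\end{proof}

\subsection{The exceptional collection}
\begin{df}\label{df: collection}
Let $\cE$ consist of the line bundles
$$\cO(n,a,c)\quad\text{with}\quad e\leq n<e+N,\quad 0\leq a<M,\quad h(n)\leq c<h(n)+r,$$
and the torsion sheaves
$$\cO_P(n,a,c)\quad\text{with}\quad 0\leq c<\delta,\quad c<n\leq c+p_2,\quad 0\leq a<p_0.$$
We order $\cE$ by increasing $n$. For equal $n$, the torsion sheaves come first, in the lexicographic order of $(c,a)$. The line bundles follow, in the lexicographic order of $(a,-c)$.
\end{df}

\begin{prop}\label{prop: exceptional}
$\cE$ is an exceptional collection.
\end{prop}
\begin{proof}
Let $E$ and $E'$ be members with labels $\chi=(n,a,c)$ and $\chi'=(n',a',c')$, where $E'$ precedes or equals $E$. Thus $n'\leq n$. Both $c$ and $c'$ lie in $[0,s)$. We compute $\RHom(E,E')$ in four cases.

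\emph{Both are line bundles.} As $h$ is non-decreasing, $-s<c'-c<r$. If $n'<n$, then Lemma~\ref{lemma: cohomology X}(1) gives zero. If $n'=n$, then Lemma~\ref{lemma: cohomology X}(2) gives $S_{(0,a'-a,c'-c)}$. By \eqref{eq: degrees}, this space is zero if $a'<a$, or if $a'=a$ and $c'>c$. It is $k$ if $E=E'$.

\emph{$E$ is a line bundle and $E'$ is torsion.} We have $c'<n'\leq n$ and $c'<\delta$, so $c'<h(n)\leq c$. Hence $\RG(P,\cO_P(\chi'-\chi))=0$ by Lemma~\ref{lemma: cohomology P}(1).

\emph{$E$ is torsion and $E'$ is a line bundle.} The Koszul resolution of $\cO_P$ gives
$$\RHom(E,E')=\RG\big(P,\cO_P(n'-n,\,a'-a,\,b)\big)[-r],\qquad b=c'-c-r.$$
Since $c<\delta$, we have $b>-s$. If $b<0$, use Lemma~\ref{lemma: cohomology P}(1). Suppose $b\geq0$. From $c'<n'+r$ and $n\leq c+p_2$ we get $b-p_2<n'-n$. The ordering forces $n'<n$, so Lemma~\ref{lemma: cohomology P}(2) applies.

\emph{Both are torsion.} The Koszul differentials vanish on $P$, so
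$$\RHom(E,E')=\bigoplus_{j=0}^r\RG\big(P,\cO_P(n'-n,\,a'-a,\,b_j)\big)^{\oplus\binom rj}[-j],\qquad b_j=c'-c-j.$$
Again $b_j>-s$, so the terms with $b_j<0$ vanish. Suppose $b_j\geq0$. From $c'<n'$ and $n\leq c+p_2$ we get $b_j-p_2<n'-n$. If $n'<n$, the term vanishes by Lemma~\ref{lemma: cohomology P}(2). If $n'=n$, the ordering gives $c'\leq c$, and hence $c'=c$, $j=0$ and $a'\leq a$. The term is then zero for $a'<a$ by Lemma~\ref{lemma: cohomology P}(3), and it is $k$ for $E=E'$.
\end{proof}

\subsection{Truncated Koszul complexes}
For a set of variables $A$, put $\chi_A=\chi-\sum_{x\in A}\deg x$. If $C$ is a primitive collection, its Koszul complex is exact on $X$. It resolves $\cO(\chi)$ by sums of the $\cO(\chi_A)$ with $\emptyset\neq A\subseteq C$. The Koszul complexes of $V$ and of $Z$ are exact on $P$, because $V\cup Y$ and $Y\cup Z$ are primitive.

Repeated use of the collections $Z\cup W$ and $U\cup V$ would lower the coordinate $c$ without bound. We prevent this by replacing line bundles with ideal sheaves. For $\chi=(n,a,c)$ and $m\in\mathbb Z$, put
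$$J_m(\chi)=\cI^{\max(0,\,m-c)}\cdot\cO(\chi).$$

\begin{lemma}\label{lemma: powers}
If $c<m$, then $J_m(n,a,c)$ is resolved by sums of the line bundles $\cO(n,a,c')$ with $m\leq c'<m+r$.
\end{lemma}
\begin{proof}
Let $j=m-c$. The $j$-th power of the homogeneous maximal ideal of $k[Y]$ has a linear free resolution, whose $i$-th term is generated in degree $j+i$ for $0\leq i<r$. Tensor it with the flat $k[Y]$-algebra $S$, sheafify, and recall that $\deg y=(0,0,-1)$.
\end{proof}

\begin{lemma}\label{lemma: truncation}
Let $C$ be $Z\cup W$ or $U\cup V$. For all $m$ and $\chi$, the sheaf $J_m(\chi)$ is resolved by sums of the sheaves $J_m(\chi_A)$ with $\emptyset\neq A\subseteq C$.
\end{lemma}
\begin{proof}
Write $C=C_0\sqcup C_1$, where the variables of $C_i$ have $c$-degree $i$. Thus $C_0$ is $Z$ or $V$. As these $c$-degrees are non-negative, the sheaves $J_m(\chi_A)$ with $A\subseteq C$ form a subcomplex $K^{(m)}$ of the twisted Koszul complex of $C$. For $m\ll0$ it is the whole complex, which is exact. It therefore suffices to show that each $K^{(m)}/K^{(m+1)}$ is exact.

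Let $j=m-c+|A\cap C_1|$. The summand of this quotient indexed by $A$ is $(\cI^j/\cI^{j+1})\otimes\cO(\chi_A)$ if $j\geq0$, and is zero otherwise. Removing a variable of $C_1$ from $A$ lowers $j$ by one, so the corresponding component of the differential is zero in the quotient. Hence the quotient is a direct sum, indexed by $A\cap C_1$, of shifted Koszul complexes of $C_0$ tensored with vector bundles on $P$. These are exact.
\end{proof}

\subsection{The tilting bundle}
Let $\cU=\langle\cE\rangle_+$, and let
$$\Gamma=\{(n,a,c)\ :\ n\geq e,\quad a\geq0,\quad 0\leq c<h(n)+r\}.$$

\begin{lemma}\label{lemma: torsion in U}
If $0\leq c<\delta$, $n>c$ and $a\geq0$, then $\cO_P(n,a,c)\in\cU$.
\end{lemma}
\begin{proof}
We use lexicographic induction on $(n,a)$. If $n>c+p_2$, apply the Koszul complex of $Z$ on $P$. It lowers $n$ by at least $1$ and at most $p_2$, fixes $c$, and does not lower $a$. If $n\leq c+p_2$ and $a\geq p_0$, apply the Koszul complex of $V$ on $P$. It fixes $n$ and $c$, and lowers $a$ by at least $1$ and at most $p_0$. In the remaining case the sheaf belongs to $\cE$.
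\end{proof}

\begin{prop}\label{prop: Gamma}
If $\chi\in\Gamma$, then $\cO(\chi)\in\cU$.
\end{prop}
\begin{proof}
Let $\chi=(n,a,c)$. We again use lexicographic induction on $(n,a)$. The inductive hypothesis implies the following.
\begin{itemize}
\item[$(*)$] $J_e(n',a',c')\in\cU$ whenever $(n',a')<(n,a)$, $n'\geq e$, $a'\geq0$ and $c'<h(n')+r$.
\end{itemize}
Indeed, for $c'\geq e$ this sheaf is a line bundle with class in $\Gamma$. For $c'<e$ it is resolved by sums of such line bundles, by Lemma~\ref{lemma: powers} and the inequality $h(n')\geq e$.

First suppose $h(n)\leq c<h(n)+r$. Then $c\geq e$, so $\cO(\chi)=J_e(\chi)$. There are three cases.
\begin{enumerate}
\item If $n<e+N$ and $a<M$, then $\cO(\chi)\in\cE$.
\item If $n<e+N$ and $a\geq M$, apply Lemma~\ref{lemma: truncation} to $U\cup V$. The classes $\chi_A=(n,a',c')$ have $0\leq a'<a$ and $c'\leq c$. So $(*)$ applies to each of them.
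\item If $n\geq e+N$, apply Lemma~\ref{lemma: truncation} to $Z\cup W$. Write $\chi_A=(n',a',c')$ and $l=|A\cap W|$. Then $e\leq n'<n$ and $a'\geq a$. Moreover $n'\geq e+p_3-l\geq\delta-l$, so $h(n')\geq\delta-l$. Therefore
$$c'=c-l<\delta+r-l\leq h(n')+r,$$
and $(*)$ applies again.
\end{enumerate}

Now suppose $0\leq c<h(n)$. With $(n,a)$ fixed, we use descending induction on $c$ and the sequence
$$0\to J_{c+1}(\chi)\to\cO(\chi)\to\cO_P(\chi)\to0.$$
The right term lies in $\cU$ by Lemma~\ref{lemma: torsion in U}. By Lemma~\ref{lemma: powers}, the left term is resolved by sums of the $\cO(n,a,c')$ with $c<c'\leq c+r<h(n)+r$. These are already known to lie in $\cU$.
\end{proof}

\begin{cor}\label{cor: ample}
There is an ample line bundle $H$ with $H^m\in\cU$ for all $m\gg0$.
\end{cor}
\begin{proof}
We claim that $\cO(n,a,c)\in\cU$ whenever $c\geq0$, $n-c\geq e$ and $a-c\geq0$. If $c<s$, the class lies in $\Gamma$. If $c\geq s$, apply the Koszul complex of $W\cup U$. It lowers $c$ by at least $1$ and at most $s$, and it lowers neither $n-c$ nor $a-c$. The claim follows by induction on $c$.

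An ample class lies in the interior of the nef cone, so it has $n>c>0$ by Lemma~\ref{lemma: nef}. After adding a multiple of the base point free class $D$, it is still ample and also has $a\geq c$. The claim applies to all of its large multiples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
If the primitive collections of $X$ are pairwise disjoint, which is always the case in Picard rank at most two, then $X$ has a full strong exceptional collection of line bundles \cite[Theorem 1.3]{CM}. Their sum is a tilting bundle. Otherwise $X$ is a Batyrev variety. By Proposition~\ref{prop: exceptional} and Corollary~\ref{cor: ample}, Proposition~\ref{prop: criterion} applies to $\cE$.
\end{proof}

\begin{rmk}
As a check, $\cE$ has $NMr+\delta p_0p_2$ members. This equals $\sum_{i\in\mathbb Z/5}p_ip_{i+1}p_{i+3}$, the number of torus fixed points of $X$.
\end{rmk}

\begin{ex}
Let every $p_i=1$ and $\gamma=\beta=0$. Then $X$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at a point, $P$ is the exceptional curve, and the rulings are $F_1=(1,0,0)$ and $F_2=(0,1,0)$. The collection is
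$$\cO,\quad\cO(F_2),\quad\cO_P,\quad\cO(F_1-P),\quad\cO(F_1+F_2-P).$$
It is not strong. Lemma~\ref{lemma: projectives} replaces $\cO_P$ by $\cO(F_1)$, and replaces $\cO(F_2)$ by its nonsplit extension by $\cO(F_1-P)$.
\end{ex}

\begin{ex}\label{ex: small}
Let $(p_0,\dots,p_4)=(1,2,1,2,2)$ and $\gamma=\beta=0$. The extremal relations are
$$v+y_1+y_2=w_1+w_2,\qquad y_1+y_2+z=u_1+u_2,\qquad w_1+w_2+u_1+u_2=y_1+y_2.$$
So $X$ is a Fano fivefold whose three extremal contractions are small. Here $\cE$ consists of $18$ line bundles and $2$ sheaves supported in codimension two.
\end{ex}

\section{Applications to Toric Singularities}\label{sec: applications}
In Definition~\ref{df: collection}, the window $[h(n),h(n)+r)$ moves with $n$. We now use this to show that $\cU$ is stable under the anticanonical twist, and then pass to the cone.

\subsection{Anticanonical twists}
By \eqref{eq: degrees},
$$-K_X=(N,a_0,\delta),\qquad\text{where }\textstyle a_0=M-\sum\gamma_z-\sum\beta_w.$$
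Assume that $-K_X-(q-1)D$ is nef, where $q=\min(p_1,p_4)$. By Lemma~\ref{lemma: nef}, $\delta\geq0$ in both labelings, so \S\ref{sec: Batyrev} applies to either one. We choose a labeling with $p_4\leq p_1$. Then $q=p_4\leq r$, $s=p_3+q$ and $e=0$, so that
$$\Gamma=\{(n,a,c)\in\mathbb Z_{\geq0}^3\ :\ c<s,\quad n-c>-r\}.$$

\begin{prop}\label{prop: stable}
Under these assumptions, $\cU\otimes\omega_X^{-1}\subseteq\cU$.
\end{prop}
\begin{proof}
A torsion member $\cO_P(n,a,c)$ of $\cE$ has $c<h(n)$. It is resolved by sums of the $\cO(n,a,c+j)$ with $0\leq j\leq r$, whose classes lie in $\Gamma$. So by Proposition~\ref{prop: Gamma}, $\cU$ is the positive span of the $\cO(\chi)$ with $\chi\in\Gamma$. It suffices to show that the line bundles with class in $\Gamma-K_X$ lie in $\cU$. These classes satisfy
\begin{equation}\label{eq: shifted}
n\geq0,\qquad a\geq a_0,\qquad 0\leq c\leq s-1+\delta,\qquad n-c\geq N-s+1=p_2-q+1.
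\end{equation}

Let $\Omega=\{(n,a,c)\in\mathbb Z_{\geq0}^3:n-c>-q\}$. Since $q\leq r$, the elements of $\Omega$ with $c<s$ lie in $\Gamma$. For the others we use two reductions.
\begin{enumerate}
\item[(i)] Let $\chi\in\Omega$ with $c\geq s$ and $a\geq q$. Then $n>p_3$. For $\emptyset\neq A\subseteq W\cup U$, passing from $\chi$ to $\chi_A$ lowers $n$, $a$, $c$ by at most $p_3$, $q$, $s$ respectively. It lowers none of $n-c$, $a-c$ and $a+n-c$. In particular $\chi_A\in\Omega$.
\item[(ii)] Let $\chi\in\Omega$ with $c\geq s$ and $n-c>p_2-q$. Then $n>N$. For $\emptyset\neq A\subseteq Z\cup W$, passing to $\chi_A$ lowers $n$, $c$, $n-c$ by at most $N$, $p_3$, $p_2$ respectively, and does not lower $a$. So $\chi_A\in\Omega$. If every $\gamma_z\geq1$, it does not lower $a+n-c$ either.
\end{enumerate}
Both reductions strictly lower $n+c$. We distinguish two cases.

\emph{Some $\gamma_z$ is zero.} Lemma~\ref{lemma: nef} gives $a_0\geq\delta+q-1$. By \eqref{eq: shifted}, $\Gamma-K_X$ is contained in
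$$\Omega'=\{\chi\in\Omega:a-c\geq-p_3\}.$$
An element of $\Omega'$ with $c\geq s$ has $a\geq q$. So (i) applies to it and stays in $\Omega'$.

\emph{Every $\gamma_z$ is positive.} By Remark~\ref{rmk: symmetry} some $\beta_w$ is zero, so Lemma~\ref{lemma: nef} gives $a_0\geq q-1$. By \eqref{eq: shifted}, $\Gamma-K_X$ is contained in
$$\Omega'=\{\chi\in\Omega:a+n-c\geq p_2\}.$$
Take an element of $\Omega'$ with $c\geq s$. If $a\geq q$, then (i) applies. If $a<q$, then $n-c>p_2-q$ and (ii) applies. Either reduction stays in $\Omega'$.

In both cases, the Koszul complexes and induction on $n+c$ give $\cO(\chi)\in\cU$ for all $\chi\in\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
The vanishing follows from Propositions~\ref{prop: criterion} and~\ref{prop: stable}. The algebra $B=\End(T)$ has finite global dimension because $X$ is smooth. Its global dimension is therefore the largest $i$ with $\Ext^i_B(B^*,B)\neq0$. The tilting equivalence commutes with Serre functors, so
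$$\Ext^i_B(B^*,B)=\Hom^i(T\otimes\omega_X[d],T)=\Ext^{i-d}(T,T\otimes\omega_X^{-1}).$$
This is zero for $i>d$. It is nonzero for $i=d$, since $\omega_X^{-1}$ has a section.

Finally, the primitive relations generate the Mori cone \cite{Ba}, and $D$ has degree $0$ or $1$ on each of them. So if $X$ is Fano, both $-K_X$ and $-K_X-D$ are nef.
\end{proof}

\begin{rmk}
In the terminology of \cite{HIO}, Theorem~\ref{thm: B} says that $\End(T)$ is $d$-representation infinite. It applies, for instance, to Example~\ref{ex: small}.
\end{rmk}

\subsection{Non-commutative crepant resolutions}
Let $X$ be a smooth toric Fano variety of dimension $d\geq2$. For a vector bundle $F$, put $\Gamma_*(F)=\bigoplus_{m\in\mathbb Z}H^0(X,F\otimes\omega_X^{-m})$. We recall some standard facts. The ring $R=\Gamma_*(\cO)$ is a normal Gorenstein toric ring of dimension $d+1$ with $\omega_R=R(-1)$. The complement of the vertex $\mathfrak m$ in $\Spec R$ is the complement of the zero section in $\Tot(\omega_X)$, so it is smooth. The module $\Gamma_*(F)$ is reflexive, and $\End_R(\Gamma_*F)=\Gamma_*(F^\vee\otimes F)$. By comparison with local cohomology at $\mathfrak m$, the module $\Gamma_*(F)$ is maximal Cohen--Macaulay if and only if
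\begin{equation}\label{eq: CM}
H^i(X,F\otimes\omega_X^{-m})=0\qquad\text{for all }0<i<d,\ m\in\mathbb Z.
\end{equation}

\begin{df}[\cite{VdB04}]
An \newterm{NCCR} of $R$ is an algebra $\End_R(Q)$, with $Q$ a nonzero finitely generated reflexive module, which has finite global dimension and is maximal Cohen--Macaulay over $R$. It is \newterm{toric} if $Q$ is a direct sum of modules of rank one.
\end{df}

The next proposition is standard, compare \cite[\S7]{VdB04}.

\begin{prop}\label{prop: NCCR}
If $T$ is a tilting bundle with $\Ext^{>0}(T,T\otimes\omega_X^{-m})=0$ for all $m\geq0$, then $\Lambda=\End_R(\Gamma_*T)$ is an NCCR of $R$.
\end{prop}
\begin{proof}
By Serre duality, $\Ext^i(T,T\otimes\omega_X^{-m})=0$ for $m<0$ and $i<d$. So $T^\vee\otimes T$ satisfies \eqref{eq: CM}, and $\Lambda$ is concentrated in non-negative degrees. Let $\pi:\Tot(\omega_X)\to X$ be the projection. As $\pi$ is affine and $\pi_*\cO=\bigoplus_{m\geq0}\omega_X^{-m}$, the bundle $\pi^*T$ is tilting with endomorphism algebra $\Lambda$. The variety $\Tot(\omega_X)$ is smooth and projective over $\Spec R$, so $\Lambda$ has finite global dimension \cite[Theorem 7.6]{HV}.
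\end{proof}

In the other direction, we use an argument of the kind found in \cite{MM}.

\begin{prop}\label{prop: toric NCCR}
If $R$ has a toric NCCR, then $X$ has a full strong exceptional collection of line bundles.
\end{prop}
\begin{proof}
The class group of $R$ is $\Pic X/\mathbb ZK_X$. Up to Morita equivalence, the NCCR is therefore $\Lambda=\Gamma_*(L^\vee\otimes L)$ for a sum $L=\bigoplus L_i$ of distinct line bundles with $0\leq\deg L_i<\deg\omega_X^{-1}$. Here degrees are taken against $(-K_X)^{d-1}$.

A nontrivial line bundle of non-positive degree has no sections. Hence $\Lambda$ is non-negatively graded, and $\Ext^d(L,L)=0$ by Serre duality. Together with \eqref{eq: CM}, this shows that the $L_i$, ordered by degree, form a strong exceptional collection.

Let $F_\bullet$ be the minimal graded projective resolution of the right $\Lambda$-module $\Lambda_0$. It is finite, $F_0=\Lambda$, and $F_i$ is generated in degrees at least $1$ for $i>0$. The trace pairing and the Cohen--Macaulay property give $\RHom_R(\Lambda,\omega_R)=\Lambda(-1)$. By local duality,
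$$\Hom_\Lambda(F_\bullet,\Lambda(-1))\simeq\RHom_R(\Lambda_0,\omega_R)=\Lambda_0^*[-d-1].$$
The left side is a bounded minimal complex of projectives which resolves a module concentrated in degree zero. So its generators have non-negative degrees. A generator of $F_\bullet$ of degree $j$ gives a generator of this complex of degree $1-j$. Hence $F_i$ is generated in degree exactly $1$ for $i>0$.

Sheafifying $F_\bullet$ now resolves $L$ by sums of the $L_i\otimes\omega_X$. The admissible subcategory generated by the $L_i$ is therefore stable under $\otimes\,\omega_X^{-1}$. Since $\omega_X^{-1}$ is ample, it is all of $D^b(X)$.
\end{proof}

\begin{ex}\label{ex: Efimov}
Efimov's Fano variety $Y_{16,\kappa,1}$ \cite[\S6]{Ef} has dimension $\kappa+33$. His coordinates $(x,y,z)$ on the Picard group are related to ours by $(n,a,c)=(z,x,z-y)$. In our notation,
$$(p_0,\dots,p_4)=(18,1,\kappa,16,1),\qquad\gamma=(0,\dots,0,1),\qquad\beta=(0,\dots,0,1).$$
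In particular $q=1$, as it is for every variety in his family. By \cite[Theorem 6.3]{Ef}, $Y_{16,\kappa,1}$ has no full exceptional collection of line bundles when $\kappa\geq386$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm: C}]
The first statement follows from Theorem~\ref{thm: B} and Proposition~\ref{prop: NCCR}. It applies to the varieties $Y_{16,\kappa,1}$. For $\kappa\geq386$, their cones have no toric NCCR by Proposition~\ref{prop: toric NCCR} and Example~\ref{ex: Efimov}.
\end{proof}

\end{document}
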